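# Reducibility loss at superstable cycles: a short unconditional proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rabassa, Jorba and Tatjer showed that, under quasi-periodic forcing, two reducibility-loss curves leave each superstable parameter of high period in a doubling cascade. They expressed the slopes of these curves through a renormalization operator, assuming a conjecture about that operator. We prove their theorem, slope formulas included, from the contraction principle and the scalar implicit function theorem. The proof uses no conjecture and works for every period. It also determines the whole non-reducible region near the superstable parameter, even when their non-degeneracy hypothesis fails.

## 1. Introduction

### Definitions

Let $\mathbb T=\mathbb R/\mathbb Z$ and consider the maps
$$F_\mu(\theta,x)=(\theta+\omega,\ f_\mu(\theta,x)),\qquad \mu=(\alpha,\varepsilon).$$
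Write $f_\mu^q$ for the second component of $F^q_\mu$. A *$q$-periodic invariant curve* is a continuous solution $X:\mathbb T\to\mathbb R$ of $X(\theta+q\omega)=f^q_\mu(\theta,X(\theta))$. Its *multiplier* is the function
$$\lambda(\theta)=\partial_xf_\mu^q(\theta,X(\theta)).$$
The curve is *reducible* if $\lambda(\theta)h(\theta)=b\,h(\theta+q\omega)$ for some constant $b$ and some continuous, nowhere vanishing $h$.

If $\omega$ is Diophantine and $\lambda\not\equiv0$ is analytic, then
$$\text{the curve is reducible}\iff\lambda\text{ has no zero.}\tag{1}$$
This is standard [5, Corollary 1], and the proof is brief. If $\lambda$ has no zero, solve $u(\theta+q\omega)-u(\theta)=\log|\lambda(\theta)|-\int\log|\lambda|$ by Fourier series and take $h=e^u$. If $\lambda$ has a zero, reducibility forces $b=0$ and hence $\lambda\equiv0$.

For fixed $\varepsilon$, a *reducibility-loss bifurcation* occurs at $\alpha_0$ if the following hold [4, Definition 2.3]:

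- $\lambda$ has no zeros for $\alpha$ near $\alpha_0$ on one side (either side is allowed, as in [1]);
- at $\alpha_0$, $\lambda$ has a double zero;
- $\partial_\alpha\lambda\ne0$ at that zero.

### The theorem of Rabassa, Jorba and Tatjer

The renormalization operator of [1] is
$$(\mathcal T_\omega f)(\theta,x)=\frac1a\,f\big(\theta+\omega,f(\theta,ax)\big),\qquad a=\int_0^1f(\theta,1)\,d\theta .$$
For $f$ near a one-dimensional map with superstable cycle $\{0,1\}$, let $G_1(\omega,f)$ be the multiplier of the 2-periodic curve near $x=0$. The restrictions of $\mathcal T_\omega$ and $G_1$ to maps independent of $\theta$ are called $\mathcal R$ and $\widehat G_1$. Let $\Sigma_n$ be the set of unimodal maps with a superstable cycle of period $2^n$.

Let $c(\alpha,\varepsilon)$ be an analytic family of analytic maps, independent of $\theta$ when $\varepsilon=0$, and let $c(\alpha_n,0)\in\Sigma_n$. As in [1], this map has critical point $0$ and critical value $1$. Put $\omega_k=2^k\omega$ and
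$$\psi_0=c(\alpha_n,0),\qquad u_0=\partial_\alpha c(\alpha_n,0),\qquad v_0=\partial_\varepsilon c(\alpha_n,0),$$
$$\psi_{k+1}=\mathcal R\psi_k,\qquad u_{k+1}=D\mathcal R(\psi_k)u_k,\qquad v_{k+1}=D\mathcal T_{\omega_k}(\psi_k)v_k\qquad(0\le k\le n-2).$$
Define a number $\kappa_n$ and a function $H_n$ on $\mathbb T$ by
$$\kappa_n=D\widehat G_1(\psi_{n-1})\,u_{n-1},\qquad H_n=DG_1(\omega_{n-1},\psi_{n-1})\,v_{n-1}.$$

The main result of [1], Theorem 3.8, assumes that $\omega$ is Diophantine and makes three further assumptions.

- **H1.** The family $c(\alpha,0)$ is unimodal and has a full doubling cascade. It crosses each $\Sigma_n$, and the stable manifold of the Feigenbaum fixed point, transversally.
- **H2.** For large $n$, the global minimum and the global maximum of $H_n$ are unique and non-degenerate.
- **Conjecture.** $\mathcal T_\omega$ is injective, and it is differentiable on an open set containing the stable and unstable manifolds of the Feigenbaum fixed point.

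It concludes that, for large $n$, two curves $(\alpha_n^\pm(\varepsilon),\varepsilon)$ of reducibility-loss bifurcations of the $2^n$-periodic curve leave $(\alpha_n,0)$, and that
$$(\alpha_n^+)'(0)=-\frac{\min H_n}{\kappa_n},\qquad(\alpha_n^-)'(0)=-\frac{\max H_n}{\kappa_n}.\tag{2}$$

The best later result I know is by the same authors [2]. They obtain two bifurcation curves at every superstable point of the cascade, under an extra condition that the forced logistic map satisfies. The link with renormalization is developed further in [3]. My account of [2, 3] rests on their abstracts, so the detailed comparison below is with [1]. I claim no priority for the existence of the curves without the conjecture.

### What is new

The main contribution is the proof. At a superstable parameter, $\lambda$ vanishes identically. The double-zero equations $\lambda=\partial_\theta\lambda=0$ are therefore degenerate there, and $\min_\theta\lambda$ is in general not differentiable. But the single equation $\lambda=0$ is regular. **We solve it for $\alpha$, separately for each $\theta$.** The non-reducible parameters are then the range of the solution, and the two curves are the endpoints of that range. Formula (2) follows because renormalization does not change $\lambda$.

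This removes the following ingredients of [1]:

- the Feigenbaum fixed point and its invariant manifolds;
- the Banach-space theory of $\mathcal T_\omega$, and the conjecture;
- the spectral theory of transfer operators;
- the bifurcation manifolds in function space;
- the differentiation of the minimum functional.

The conclusion is also stronger. The two boundary curves exist and have slopes (2) without H2. When $H_n$ is not constant, they bound exactly the non-reducible region. H2 is used only to show that the curves are analytic and that $\lambda$ has a single, exactly double, zero on them.

Sections 2 and 3 contain the whole proof. Section 4 is a supplement that checks the hypotheses for the forced logistic map, for every superstable cycle and every frequency.

## 2. The two curves

We use only the following local assumption.

> **(S)** The map $f_{(\alpha,0)}$ does not depend on $\theta$. At $\mu_*=(\alpha_*,0)$, the map $\psi=f_{\mu_*}$ has a point $x_*$ of minimal period $q$ with $(\psi^q)'(x_*)=0$. The function $f_\mu(\theta,x)$ is real analytic in $(\theta,x,\mu)$ near $\mathbb T\times O\times\{\mu_*\}$, where $O$ is the orbit of $x_*$.

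Write $g_\mu=f^q_\mu$ and $\nu=q\omega$. The first lemma is the classical graph transform.

**Lemma 1.** *Assume (S). For $\mu$ near $\mu_*$ there is a unique $q$-periodic invariant curve $X(\cdot,\mu)$ near $x_*$. It is attracting, analytic in $(\theta,\mu)$, independent of $\theta$ for $\varepsilon=0$, and equal to $x_*$ for $\mu=\mu_*$.*

*Proof.* Translate so that $x_*=0$. For small $\rho,r,\eta>0$, the function $g$ is holomorphic near the complex set $|\operatorname{Im}\theta|\le\rho$, $|x|\le r$, $|\mu-\mu_*|\le\eta$. We have $g_{\mu_*}=\psi^q=O(x^2)$. So, decreasing first $r$ and then $\eta$, we may assume that on this set
$$|\partial_xg_\mu(\theta,x)|\le\tfrac12,\qquad|g_\mu(\theta,0)|\le\tfrac r2 .$$
Consider the holomorphic functions $X(\theta,\mu)$ on $|\operatorname{Im}\theta|<\rho$, $|\mu-\mu_*|<\eta$ that are 1-periodic in $\theta$ and bounded by $r$. They form a complete space in the supremum norm, and
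$$(\Gamma X)(\theta,\mu)=g_\mu\big(\theta-\nu,X(\theta-\nu,\mu)\big)$$
is a $\frac12$-contraction of this space into itself. Its fixed point $X=\lim\Gamma^k0$ is an invariant curve.

Each $\Gamma^k0$ is real for real arguments, independent of $\theta$ for $\varepsilon=0$, and zero for $\mu=\mu_*$. Hence so is $X$. The bound on $\partial_xg$ gives attraction and uniqueness in $|x|\le r$. ∎

The multiplier $\lambda(\theta,\alpha,\varepsilon)$ of this curve is analytic and vanishes identically at $\mu_*$. For $\varepsilon=0$ it is the multiplier of the one-dimensional cycle, so it does not depend on $\theta$. Define a number and a function by
$$\kappa=\partial_\alpha\lambda(\theta,\mu_*),\qquad H(\theta)=\partial_\varepsilon\lambda(\theta,\mu_*).$$

**Theorem 2.** *Assume (S) and $\kappa\neq0$. For all $\theta$ and all $\mu$ near $\mu_*$,*
$$\lambda(\theta,\alpha,\varepsilon)=E(\theta,\alpha,\varepsilon)\,\big[\kappa(\alpha-\alpha_*)+\varepsilon K(\theta,\varepsilon)\big],\tag{3}$$
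*where $E>0$ and $K$ are analytic and $K(\cdot,0)=H$. Put*
$$\alpha^+(\varepsilon)=\alpha_*-\frac\varepsilon\kappa\min_\theta K(\theta,\varepsilon),\qquad\alpha^-(\varepsilon)=\alpha_*-\frac\varepsilon\kappa\max_\theta K(\theta,\varepsilon).$$
*Then $(\alpha^+)'(0)=-(\min H)/\kappa$ and $(\alpha^-)'(0)=-(\max H)/\kappa$. Moreover, for $\alpha$ in a fixed neighbourhood of $\alpha_*$ and all small $\varepsilon>0$:*

1. *The multiplier has a zero if and only if $\alpha$ lies in the closed interval with endpoints $\alpha^\pm(\varepsilon)$.*
2. *If $\omega$ is Diophantine and $H$ is not constant, the curve is non-reducible exactly on that interval.*
3. *If the global minimum of $H$ is unique and non-degenerate, then $\alpha^+$ is analytic near $0$, and a reducibility-loss bifurcation occurs at $\alpha^+(\varepsilon)$. The same holds for the maximum and $\alpha^-$.*

*Proof.* Choose $\sigma>0$ such that $\partial_\alpha\lambda/\kappa>0$ for all $\theta$, all $|\alpha-\alpha_*|\le\sigma$ and all small $|\varepsilon|$. For $\varepsilon=0$, $\lambda$ has opposite signs at $\alpha_*\pm\sigma$. By compactness of $\mathbb T$, this persists for small $|\varepsilon|$. So for each $(\theta,\varepsilon)$ the equation $\lambda=0$ has exactly one solution $\alpha=A(\theta,\varepsilon)$ in this range. By the implicit function theorem $A$ is analytic, with
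$$A(\theta,0)=\alpha_*,\qquad\partial_\varepsilon A(\theta,0)=-H(\theta)/\kappa .$$
Hence $A=\alpha_*-\varepsilon K/\kappa$, where $K$ is analytic and $K(\cdot,0)=H$. The fundamental theorem of calculus gives (3), with
$$E=\frac1\kappa\int_0^1\partial_\alpha\lambda\big(\theta,A+t(\alpha-A),\varepsilon\big)\,dt>0 .$$
The slopes follow from the uniform estimate $K=H+O(\varepsilon)$.

*Part 1.* The multiplier has a zero exactly when $\alpha\in A(\mathbb T,\varepsilon)$, and this set is the stated interval.

*Part 2.* For small $\varepsilon>0$ the function $K(\cdot,\varepsilon)$ is not constant, so $\lambda\not\equiv0$ by (3). Now apply (1).

*Part 3.* Let $\theta_0$ be the minimum point of $H$. Since $H''(\theta_0)>0$, the equation $\partial_\theta K=0$ has an analytic solution $\theta(\varepsilon)$ with $\theta(0)=\theta_0$. For small $|\varepsilon|$, we have $\partial_\theta^2K>0$ on a fixed small arc about $\theta_0$, and $K(\theta,\varepsilon)>K(\theta_0,\varepsilon)$ off that arc. So $\theta(\varepsilon)$ is the unique global minimum point of $K(\cdot,\varepsilon)$, and it is non-degenerate. In particular $\alpha^+$ is analytic. Now (3) reads
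$$\lambda=E\,\big[\kappa(\alpha-\alpha^+(\varepsilon))+\varepsilon\,(K-\min\nolimits_\theta K)\big].$$
Thus $\lambda>0$ when $\kappa(\alpha-\alpha^+(\varepsilon))>0$. At $\alpha=\alpha^+(\varepsilon)$ the only zero is $\theta(\varepsilon)$, it has order exactly two, and there $\partial_\alpha\lambda=\kappa E\ne0$. These are the three conditions of the definition. The maximum is treated in the same way. ∎

## 3. The slopes in terms of renormalization

**Theorem 3.** *Let $c$ be a family as in Section 1 and let $n\ge1$. Assume only that $c(\alpha,0)$ crosses $\Sigma_n$ transversally at $\alpha_n$. Then Theorem 2 applies at $(\alpha_n,0)$, with $q=2^n$, $\kappa=\kappa_n$ and $H=H_n$.*

*In particular, the curves $\alpha_n^\pm$ exist and satisfy (2). If $H_n$ is as in H2, they are analytic curves of reducibility-loss bifurcations. So Theorem 3.8 of [1] holds without the conjecture.*

*Proof.* **The hypotheses.** Assumption (S) holds with $x_*=0$ and $q=2^n$.

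Near $\psi_0$, the set $\Sigma_n$ is the zero set of the multiplier of the $2^n$-cycle, and this zero set is regular. To see this, take a polynomial $w$ that vanishes on the cycle and has $w'(0)=1$. Then $\psi_0+tw$ has the same cycle, and its multiplier has a simple zero at $t=0$. So transversality says exactly that $\kappa\ne0$.

**Renormalization preserves the multiplier.** Let $f_\mu$ satisfy (S) with $x_*=0$, $\psi(0)=1$ and even $q\ge4$. The scale $a(\mu)=\int_0^1 f_\mu(\theta,1)\,d\theta$ is analytic, and $a(\mu_*)=\psi^2(0)\ne0$.

The skew product with frequency $2\omega$ and fibre map $\mathcal T_\omega f_\mu$ is just $F_\mu^2$ in the coordinate $x/a(\mu)$. It therefore satisfies (S) with $x_*=0$ and period $q/2$, and $\mathcal R\psi(0)=1$. Its return map is $a^{-1}g_\mu(\theta,ax)$. By uniqueness in Lemma 1, its invariant curve is $X/a$. So its multiplier is again $\lambda$.

Applying this $n-1$ times gives, for $\mu$ near $(\alpha_n,0)$,
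$$\lambda(\cdot,\mu)=G_1\big(\omega_{n-1},\ \mathcal T_{\omega_{n-2}}\cdots\mathcal T_{\omega_0}\,c(\mu)\big).\tag{4}$$

**Differentiation.** Every family occurring in (4) is an analytic function of finitely many variables, so ordinary calculus applies. Let a dot denote $\partial_\alpha$ or $\partial_\varepsilon$ at $\mu_*$, and put $v=\dot f$. With $a=\psi(1)$ and $\dot a=\int_0^1v(\theta,1)\,d\theta$, the chain rule gives
$$(\mathcal T_\omega f)^{\textstyle\cdot}=\frac{\psi'(\psi(ax))\,v(\theta,ax)+v(\theta+\omega,\psi(ax))}{a}+\frac{\dot a}{a}\big[x(\mathcal R\psi)'(x)-\mathcal R\psi(x)\big].\tag{5}$$
Since $(\psi^q)'(x_*)=0$, differentiating the invariance equation gives $\dot X(\theta)=\dot g(\theta-\nu,x_*)$. Hence
$$\dot\lambda(\theta)=\partial_x\dot g(\theta,x_*)+(\psi^q)''(x_*)\,\dot g(\theta-\nu,x_*).\tag{6}$$
For $q=2$ we have $\dot g(\theta,x)=\psi'(\psi(x))\,v(\theta,x)+v(\theta+\omega,\psi(x))$.

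Thus (5), and (6) with $q=2$, depend on the family only through $\psi$ and $v$. Taking the family $\psi+\varepsilon v$ shows that they are the directional derivatives $D\mathcal T_\omega(\psi)v$ and $DG_1(\omega,\psi)v$. In particular, they agree with the Fréchet derivatives used in [1] wherever those exist. For $v$ independent of $\theta$, they are $D\mathcal R(\psi)v$ and $D\widehat G_1(\psi)v$.

By induction, the $k$ times renormalized family has $\alpha$-derivative $u_k$ and $\varepsilon$-derivative $v_k$ at $(\alpha_n,0)$. Differentiating (4) now gives $\kappa=\kappa_n$ and $H=H_n$. ∎

## 4. Supplement: the forced logistic map

For forcing by $\cos2\pi\theta$, the function $H$ is a sinusoid. So H2 holds provided its amplitude is non-zero, a proviso left unchecked in [1, Proposition 3.10]. We verify it for all superstable cycles, inside or outside the cascade.

Let $\psi(x)=\alpha_*x(1-x)$ with $1<\alpha_*\le4$, and suppose that $\frac12$ has minimal period $q$. Put
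$$x_j=\psi^j(\tfrac12),\qquad D_j=\prod_{i=1}^j\psi'(x_i),\qquad P(z)=\sum_{j=0}^{q-1}\frac{z^j}{D_j},\qquad\zeta=e^{2\pi i\omega}.$$

**Proposition 4.** *Consider the two families*
$$\alpha x(1-x)+\varepsilon\cos2\pi\theta\qquad\text{and}\qquad\alpha x(1-x)(1+\varepsilon\cos2\pi\theta).$$
*For both, and for every $\omega$, we have $\kappa\ne0$, and $H$ has a unique non-degenerate minimum and maximum. The slopes of the two curves are, respectively,*
$$\pm\frac{2\alpha_*}{\alpha_*-1}\left|\frac{P(\zeta)}{P(1)}\right|\qquad\text{and}\qquad\pm\frac{\alpha_*}{\alpha_*-1}\left|\frac{\alpha_*-\zeta}{2-\zeta}\right|\left|\frac{P(\zeta)}{P(1)}\right|.$$

*Proof.* In both families $\partial_xg_\mu(\theta,\frac12)\equiv0$. So (6) and the chain rule give
$$\dot\lambda(\theta+q\omega)=C\sum_{j=0}^{q-1}\frac{\dot f(\theta+j\omega,x_j)}{D_j},\qquad C=-2\alpha_*D_{q-1}^2\neq0 .$$
Let $Q(z)=\sum_{j=0}^{q-1}x_{j+1}z^j/D_j$. Then $\kappa=CQ(1)/\alpha_*$. For the first family, $H(\theta+q\omega)=C\operatorname{Re}\big(e^{2\pi i\theta}P(\zeta)\big)$. For the second, the same holds with $Q$ in place of $P$.

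We have $x_{j+1}=\frac{\alpha_*}4+\frac12\psi'(x_j)(x_j-\frac12)$ and $x_0=x_q=\frac12$. Multiplying by $z^j/D_j$ and summing gives $Q=\frac{\alpha_*}4P+\frac z2\big(Q-\frac12P\big)$, that is,
$$Q(z)=\frac{\alpha_*-z}{2(2-z)}\,P(z).$$

All the claims therefore follow if $P$ has no zero on $|z|=1$. This is a known consequence of Thurston's contraction of quadratic differentials, as used by Tsujii [7]; see [8] for the history. We include the argument.

Conjugate $\psi$ affinely to $p(y)=y^2+y_1$ and put $y_j=p^j(0)$, so that $D_j=\prod_{i=1}^j2y_i$. Define $L\varphi(y)=\sum_{p(w)=y}\varphi(w)/p'(w)^2$. Direct computation gives $L(1/y)=0$ and
$$L\frac1{y-y_j}=\frac1{2y_j}\Big(\frac1{y-y_{j+1}}-\frac1{y-y_1}\Big)\qquad(1\le j<q).$$
Since $y_q=0$, it follows that
$$\varphi(y)=\sum_{j=0}^{q-1}\frac{z^j}{D_j\,(y-y_{j+1})}\qquad\text{satisfies}\qquad\varphi-zL\varphi=\frac{P(z)}{y-y_1}.$$
The rational function $\varphi$ is non-zero, because its residue at $y_1$ is $1$. Its poles are simple, so it is locally integrable with respect to area. Take a large disc $V$ that contains the closure of $p^{-1}(V)$. If $P(z)=0$ with $|z|=1$, a change of variables gives
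$$\int_V|\varphi|=\int_V|L\varphi|\le\int_{p^{-1}(V)}|\varphi|<\int_V|\varphi|,$$
which is a contradiction. ∎

For example, $q=2$ gives $\alpha_*=1+\sqrt5$ and $P(z)=1-z/2$. For $\omega=(\sqrt5-1)/2$, the slopes are approximately $\pm8.1608$ and $\pm5.8329$. These agree with the values computed numerically in [6].
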